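\documentclass[11pt]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{booktabs}
\usepackage[colorlinks]{hyperref}

\newcommand{\DV}{\textsc{Distinct Vectors}}
\newcommand{\hhDV}[2]{\textsc{Binary} $(#1,#2)$-\textsc{Distinct Vectors}}
\newcommand{\Ham}{\Delta}
\DeclareMathOperator{\opt}{opt}
\newcommand{\problemdef}[3]{%
  \begin{quote}\textsc{#1}\\
  \textbf{Input:} #2\\
  \textbf{Question:} #3\end{quote}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A Short Proof of the Hamming Distance Dichotomy for Distinct Vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\DV{} asks for a smallest set of columns that tells apart all rows of a matrix.
Froese, van Bevern, Niedermeier, and Sorge classified its complexity on binary
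matrices with fixed minimum~($h$) and maximum~($H$) Hamming distance between
rows: it is in~P if $H\le 2\lceil h/2\rceil+1$, and NP-complete otherwise.
We give a short, self-contained proof. On the tractable side, either only a
constant number of columns matter, or the optimum is a formula in two bipartite
matching problems. This also lowers the running time for $n\times d$ matrices
from $O(n^3d)$ to~$O(nd)$. On the hard side, one reduction from
\textsc{Vertex Cover} handles all values of $h$ and~$H$.
\end{abstract}

\section{Introduction}

A basic task in feature selection is to describe a set of data points by few of
their attributes without confusing any two points. With the points as rows and
binary attributes as columns, this is the following problem.

\problemdef{\DV}
{A matrix $S\in\{0,1\}^{n\times d}$ with pairwise different rows, and
$k\in\mathbb N$.}
{Are there at most $k$ columns on which the rows are pairwise different?}

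The problem is NP-hard, but it becomes easy when all pairs of rows are about
equally far apart. Let $h$ and $H$ be the smallest and the largest Hamming
distance between two rows. Froese, van Bevern, Niedermeier, and
Sorge~\cite{FBNS16} proved that, for fixed $h$ and~$H$, the border of
tractability lies exactly between $H=2\lceil h/2\rceil+1$ and
$H=2\lceil h/2\rceil+2$. Our aim is a simpler proof of this dichotomy.

\paragraph*{Related Work}
The only proof we know of is the original one~\cite{FBNS16}. Its algorithmic part
applies data reduction, makes one row the null vector, and sorts the other rows
into up to three weight classes. By a theorem of Deza~\cite{Deza74}, each class
is small or a sunflower. The range $H\le h+1$ gets its own argument. The remaining
range splits into eight cases, the last of which needs a detailed analysis of the
reduced matrix and Hall's theorem. Hardness is shown for $(h,H)=(2,4)$ from
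\textsc{Distance-3 Independent Set} and extended by two padding constructions.
From this work we keep the use of a sunflower, of bipartite matching, and of
padding by columns with a single~1.

\DV{} is also studied under the name \textsc{Test Cover}, and we take two ideas
from that literature. Lemma~\ref{lem:surplus} refines Bondy's
theorem~\cite{Bondy72} and is essentially due to Crowston et
al.~\cite[Section~3]{CGJSY12}. Our reduction adapts one from the same
paper~\cite[Section~2]{CGJSY12} so that all distances are bounded. Moreover,
De~Bontridder et al.~\cite{DeB03} related columns with two 1's to packings of
paths of length two; the double matchings below are such packings.

The pigeonhole step in Lemma~\ref{lem:center} is a standard way of finding
sunflowers~\cite{ER60}. Landjev and Vorob'ev~\cite{LV24} prove a centering result
of a similar kind for long optimal codes with two distances. Later work applies
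the sunflower method to matrix completion~\cite{KFN20} and gives a running time
lower bound for \DV{} in terms of~$k$~\cite{PS20}.

\paragraph*{Results and Outline}
Two changes remove the case analysis. First, we take the core of a sunflower as
the origin, instead of a row. Then every row has at most $\lceil h/2\rceil+1$
ones, and the structure of the matrix follows in a few lines. Second, we do not
minimize the size of a solution directly. We maximize the number of different
rows minus the number of chosen columns. Columns with a single~1 are irrelevant
for this objective, so no data reduction is needed. This also avoids a delicate
point in~\cite{FBNS16}, where the distance bounds are used after column deletions
that can lower distances.

Section~\ref{sec:prelim} introduces the new objective, and
Section~\ref{sec:main} proves the dichotomy. Section~\ref{sec:unbounded}, which is
not part of that proof, shows that $h$ has to be fixed.
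Table~\ref{tab:results} lists the results.

\begin{table}[t]
\centering
\caption{Results and earlier bounds. In the first three lines, $h$ and $H$ are
constants.}
\label{tab:results}
\begin{tabular}{llll}
\toprule
Distances & Froese et al.~\cite{FBNS16} & Here & Reference\\
\midrule
$H\ge 2\lceil h/2\rceil+2$ & NP-complete & NP-complete & Theorem~\ref{thm:hard}\\
$H\le h+1$ & $O(\min\{n,d\}\cdot nd)$ & $O(nd)$ & Theorem~\ref{thm:easy}\\
$H=h+2$, $h$ odd & $O(n^3d)$ & $O(nd)$ & Theorem~\ref{thm:easy}\\
$H=h$, unbounded & --- & NP-complete & Proposition~\ref{prop:unbounded}\\
\bottomrule
\end{tabular}
\end{table}

\section{Preliminaries}
\label{sec:prelim}

\paragraph*{Notation}
We identify a row with the set of columns in which it has a~1. The Hamming
distance of two rows is then
\[
\Ham(x,y)=|x|+|y|-2|x\cap y|.
\]
A column is \emph{shared} if it lies in at least two rows. The \emph{trace} of a
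row~$x$ on a set~$K$ of columns is $x\cap K$. Rows with equal traces form a
\emph{class} of~$K$, and $c(K)$ is the number of classes. We call $K$ a
\emph{solution} if $c(K)=n$, and write $\opt(S)$ for the minimum size of a
solution. To \emph{flip} a column is to exchange its 0's and 1's. Flipping
changes neither distances nor classes. Running times refer to the RAM model.

\paragraph*{Surplus}
The \emph{surplus} of a set $K$ of columns is $\sigma(K):=c(K)-|K|$. Let
$\sigma^*$ be the maximum surplus over all sets of columns.

\begin{lemma}[cf.~\cite{Bondy72,CGJSY12}]
\label{lem:surplus}
If the rows of $S$ are pairwise different, then $\opt(S)=n-\sigma^*$. Moreover,
some set of shared columns has surplus~$\sigma^*$.
\end{lemma}

\begin{proof}
If $K$ is not a solution, then some column splits one of its classes, and adding
this column does not decrease the surplus. Hence $\sigma^*$ is attained by a
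solution. A solution~$K$ has surplus $n-|K|$, which gives the first claim.
Removing an unshared column from a set changes at most one trace. So it loses at
most one class and does not decrease the surplus.
\end{proof}

In particular, appending unshared columns to $S$ does not change $\opt(S)$.

\section{Binary Matrices with Fixed Distance Bounds}
\label{sec:main}

Fix integers $1\le\alpha\le\beta$. Following~\cite{FBNS16}, let
\hhDV{\alpha}{\beta} be the restriction of \DV{} to matrices with $h=\alpha$
and $H=\beta$. Throughout this section,
\[
r:=\lceil\alpha/2\rceil,\qquad\text{so that}\qquad \alpha\in\{2r-1,2r\}.
\]
The dichotomy consists of Theorem~\ref{thm:hard} for $\beta\ge 2r+2$ and
Theorem~\ref{thm:easy} for $\beta\le 2r+1$.

\subsection{NP-Completeness for a Wide Range of Distances}

\begin{theorem}
\label{thm:hard}
\hhDV{\alpha}{\beta} is NP-complete if $\beta\ge 2r+2$.
\end{theorem}

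\begin{proof}
Membership in NP is clear. We reduce from the NP-complete \textsc{Vertex Cover}
problem~\cite{GJ79}. Let $G=(V,E)$ be a graph with at least two edges, and let
$\tau$ be the minimum size of a vertex cover. The matrix $S$ has the columns
$V\cup E\cup\{*\}$ and the rows
\[
\emptyset,\quad \{*\},\qquad\text{and}\qquad
\{e,*\},\quad\{e,u\},\quad\{e,v\}\qquad\text{for each edge } e=uv.
\]
A solution contains $*$ to separate $\emptyset$ from $\{*\}$, and each $e\in E$
to separate $\{*\}$ from~$\{e,*\}$. These columns separate all pairs of rows
except the pairs $\{e,u\},\{e,v\}$, which require $u$ or~$v$. Hence
$\opt(S)=1+|E|+\tau$.

It remains to adjust the distances. At present, $\{*\}$ is at distance $1$ or~$3$
from every other row, and all other distances are $2$ or~$4$. Fix two edges
$e\neq f$ and an endpoint $w$ of~$f$. We append columns that each lie in only one
row:
\begin{enumerate}
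\item $r-1$ columns for every row,
\item $\alpha-(2r-1)$ more for the row $\{*\}$, and
\item $\beta-(2r+2)$ more for the row $\{e,*\}$.
\end{enumerate}
After the first two steps, all distances lie in
$\{\alpha,\alpha+2,2r,2r+2\}\subseteq[\alpha,2r+2]$. After the third, they lie
in $[\alpha,\beta]$. The pair $\emptyset,\{*\}$ attains~$\alpha$, and the pair
$\{e,*\},\{f,w\}$ attains~$\beta$. By Lemma~\ref{lem:surplus}, the optimum is
still $1+|E|+\tau$.
\end{proof}

\subsection{Linear-Time Solvability for a Narrow Range of Distances}

Now let $\beta\le 2r+1$, so that every distance between two rows is $2r-1$, $2r$,
or $2r+1$. Since $\Ham(x,y)\equiv|x|+|y|\pmod 2$, two rows whose sizes have the
same parity are at distance exactly~$2r$. Constants in $O$-notation may depend
on~$r$.

We begin by choosing a good origin. Put $m:=3r+2$ and $n_0:=2(m4^r+2)$.

\begin{lemma}
\label{lem:center}
If $n\ge n_0$, then in $O(nd)$ time one can flip columns so that every row has
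size at most $r+1$.
\end{lemma}

\begin{proof}
Let $P$ consist of the rows of even size or of the rows of odd size, whichever are
more numerous. Any two rows of $P$ are at distance~$2r$. Flip the columns of one
row of~$P$, turning it into~$\emptyset$. Now all rows have size at most $2r+1$.
The nonempty rows of $P$ have size $2r$, and any two of them have exactly $r$
columns in common.

Fix a nonempty row $u\in P$. It has $4^r$ subsets, and $P$ has at least $m4^r$
further nonempty rows. So $m$ of these have the same intersection $C$ with~$u$.
Since $|C|=r$, any two of them intersect exactly in~$C$. Flip the columns of~$C$.
The $m$ rows become pairwise disjoint sets of size~$r$. Every row $x$ now has size
at most $3r+1<m$, so it is disjoint from one of these rows, say~$y$. Thus
$|x|+r=\Ham(x,y)\le 2r+1$. Each step takes $O(nd)$ time.
\end{proof}

Call a column $z$ a \emph{pivot} if any two rows that agree in column~$z$ are
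disjoint outside~$z$. The next lemma contains all the structure we need.

\begin{lemma}
\label{lem:structure}
In $O(nd)$ time one can flip columns so that only $O(1)$ columns are shared, or
else flip columns and find a pivot.
\end{lemma}

\begin{proof}
If $n<n_0$, then flip the columns of one row. All rows now have size at most
$2r+1$, so at most $(2r+1)n_0$ columns are shared. Otherwise apply
Lemma~\ref{lem:center}, and call the rows of size $r+1$ \emph{large}. Observe that
\begin{equation}
\label{eq:small}
\text{two intersecting sets of size at most $r$ are at distance at most $2r-2$.}
\end{equation}
Hence every shared column lies in a large row. If there are at most $(r+1)^2$
large rows, then at most $(r+1)^3$ columns are shared.

So suppose that there are more. Any two large rows are at distance $2r$ and thus
have exactly one column in common. Fix a large row. At least $(r+1)^2$ others meet
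it, so one of its $r+1$ columns, say~$z$, lies in at least $r+2$ large rows in
total. These rows are pairwise disjoint outside~$z$, and a large row without $z$
would be too small to meet them all. Therefore every large row contains~$z$, and
every row has at most $r$ columns other than~$z$. If two rows $x,y$ agree in
column~$z$, then
$\Ham(x\setminus\{z\},y\setminus\{z\})=\Ham(x,y)\ge 2r-1$, so by~\eqref{eq:small}
they are disjoint outside~$z$. Thus $z$ is a pivot. It is found by counting the
1's of the large rows in each column.
\end{proof}

A pivot $z$ splits the rows into those that contain it and those that do not.
Name these two sets $A$ and $B$ so that $|A|\ge|B|$, and put $b:=|B|$. Every
shared column other than $z$ lies in exactly one row of $A$ and one row of~$B$.
These columns are therefore the edges of a bipartite multigraph $G$ on $A\cup B$.
Let $\nu$ be the maximum size of a matching in~$G$. A \emph{double matching} is a
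set of edges that covers each vertex of $B$ exactly twice, covers each vertex of
$A$ at most once, and misses some vertex of~$A$.

\begin{lemma}
\label{lem:formula}
If $S$ has a pivot, then
\[
\sigma^*=
\begin{cases}
b+1 & \text{if $G$ has a double matching,}\\
\min\{\nu+1,\,b\} & \text{otherwise.}
\end{cases}
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:surplus}, it suffices to consider sets $K=F$ and
$K=F\cup\{z\}$, where $F$ is a set of edges. We prove two upper bounds and then
attain them.

\emph{First, $\sigma(K)\le\nu+1$.}
Let $U$ be the set of rows covered by~$F$. The remaining rows lie in at most one
class if $z\notin K$, and in at most two if $z\in K$. Either way,
$\sigma(K)\le 1+|U|-|F|$. Now $|U|-|F|$ is at most the number of connected
components of $(U,F)$. This number is at most~$\nu$, since one edge from each
component gives a matching.

\emph{Second, $\sigma(K)\le b+1$, and equality implies a double matching.}
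The rows of $A$ agree in~$z$ and have pairwise disjoint traces on~$F$, so they lie
in at most $|F|+1$ classes. Hence $c(K)\le|F|+1+b$, which gives the bound. Suppose
that equality holds. Then $K=F$, the rows of $A$ have $|F|+1$ different traces,
and no row of $B$ has one of these traces. Being pairwise disjoint subsets of~$F$,
the $|F|+1$ traces must be $\emptyset$ and all singletons. So $F$ covers each row
of $A$ at most once, misses some row of~$A$, and covers each row of $B$ at least
twice. Keeping two edges at each row of $B$ gives a double matching.

\emph{The bounds are attained.}
A double matching has $2b$ edges. It gives $2b+1$ traces of size at most one
in~$A$ and $b$ traces of size two in~$B$, so its surplus is $b+1$. If there is no
double matching, then $b\ge1$, as for $b=0$ the empty set is one. Take a matching
$M$ with $\min\{\nu,b-1\}$ edges. It misses a vertex on each side, so
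$M\cup\{z\}$ has $2|M|+2$ classes and surplus $|M|+1=\min\{\nu+1,b\}$.
\end{proof}

For an example of the first case, take the rows $\{1,3\}$, $\{2,4\}$, $\{5,6\}$,
and $\{z,1,2\}$, where $h=3$ and $H=5$. The double matching $\{1,2\}$ is a
solution, whereas every solution containing the pivot needs three columns.

\begin{theorem}
\label{thm:easy}
\hhDV{\alpha}{\beta} is solvable in $O(nd)$ time if $\beta\le 2r+1$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:surplus}, it suffices to compute~$\sigma^*$. Apply
Lemma~\ref{lem:structure}. If only $O(1)$ columns are shared, then try all sets of
shared columns, in $O(n)$ time each. Otherwise use Lemma~\ref{lem:formula}. A
double matching exists if and only if $|A|>2b$ and the graph obtained from $G$ by
duplicating each vertex of $B$ has a matching of size~$2b$. So we need maximum
matchings in two bipartite graphs with $O(d)$ edges. Each is found by $O(n)$
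searches for an augmenting path, and each search takes $O(d)$ time once isolated
vertices are discarded.
\end{proof}

The algorithm also yields a minimum solution in $O(nd)$ time. Start from a set of
surplus~$\sigma^*$, scan the columns once, and add each column that splits a
current class.

\section{Binary Matrices with Unbounded Distances}
\label{sec:unbounded}

Here, as in~\cite[Section~3]{FBNS16}, the dichotomy concerns constants $\alpha$
and~$\beta$. Unless $\mathrm{P}=\mathrm{NP}$, it is not enough to fix their
difference. To see this we use a theorem of Crowston et
al.~\cite[Section~3]{CGJMY16}: for matrices with at most three 1's per column, it
is NP-hard to decide whether there is a solution of size at most $(n-1)/2$.

\begin{proposition}
\label{prop:unbounded}
\DV{} is NP-complete on binary matrices with $H=h$ if $h$ is not fixed.
\end{proposition}

\begin{proof}
Take a matrix with at most three 1's per column. Append columns with two 1's until
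all pairs of rows have intersections of the same size, and then columns with one~1
until all rows have the same size. This takes polynomial time and makes all
distances equal.

Let $K$ be a solution of the new matrix with $|K|\le(n-1)/2$. At most one trace is
empty and at most $|K|$ traces are singletons, so the columns of $K$ contain at
least $2(n-1)-|K|\ge3|K|$ ones. Hence each of them has three 1's and is an
original column. Thus the two matrices have the same solutions of size at most
$(n-1)/2$.
\end{proof}

\section{Conclusion}

The tractable side of the dichotomy rests on one fact: up to flipping, a matrix
with distances in $\{2r-1,2r,2r+1\}$ has a bounded number of shared columns or a
pivot. We close with two questions.

The first concerns the hidden constant, which we did not optimize. It is doubly
exponential in~$\alpha$ because of the threshold~$n_0$. Deza's
theorem~\cite{Deza74} says that $s^2-s+2$ or more sets of size $s$ whose pairwise
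intersections have equal size form a sunflower. Using it in place of the
pigeonhole step in Lemma~\ref{lem:center} gives $n_0=O(r^2)$ and a running time of
$2^{O(\alpha^3)}\cdot nd$. By Proposition~\ref{prop:unbounded}, a polynomial
dependence on $\alpha$ is unlikely. What is the best possible dependence?

The second is the extension to larger alphabets, which was asked for
in~\cite{FBNS16}. The identity $\opt(S)=n-\sigma^*$ holds over every alphabet, but
the parity argument behind our structure lemma does not.

\end{document}
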